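\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a curvature estimate]
{A short proof of the Chu-Jiao curvature estimate for Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the curvature estimate of Chu and Jiao for star-shaped solutions of $\sigma_k(\lambda(Hg-h))=f(X,\nu)$, for all $1\leq k\leq n$. No third order term has to be estimated, except for a single one in the classical case of the Gauss curvature of a surface.
\end{abstract}

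\maketitle

\section{Introduction}

Let $M\subset\mathbb{R}^{n+1}$, $n\geq2$, be a closed hypersurface with position vector $X$, outer unit normal $\nu$, metric $g$ and second fundamental form $h$. We write $\kappa_1\geq\cdots\geq\kappa_n$ for its principal curvatures and $H$ for their sum. The tensor $\eta=Hg-h$ has eigenvalues $\lambda(\eta)=(\lambda_1,\ldots,\lambda_n)$, where
\[
\lambda_i=\sum_{j\neq i}\kappa_j .
\]
This note concerns the equation
\begin{equation}\label{equation}
\sigma_k(\lambda(\eta))=f(X,\nu)\quad\text{on $M$},
\end{equation}
in which $1\leq k\leq n$ and $\sigma_k$ denotes the elementary symmetric polynomial of degree $k$. It is elliptic on the following class of hypersurfaces.

\begin{definition}[\cite{CJ21}]
Let $\Gamma_k\subset\mathbb{R}^n$ be the cone on which $\sigma_1,\ldots,\sigma_k$ are all positive. We say that a $C^2$ hypersurface is $(\eta,k)$-convex when $\lambda(\eta)$ lies in $\Gamma_k$ at each of its points.
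\end{definition}

Our purpose is to give a simpler proof of the main theorem of Chu-Jiao \cite{CJ21}.

\begin{theorem}[Chu-Jiao]\label{main}
Suppose that $M$ is a closed, star-shaped, $(\eta,k)$-convex solution of \eqref{equation}, where $f$ is positive and of class $C^2$ on an open neighborhood in $\mathbb{R}^{n+1}\times\mathbb{S}^n$ of the unit normal bundle of $M$. Then
\[
|\kappa_i|\leq C\quad\text{on $M$},\qquad i=1,\ldots,n,
\]
with $C$ determined by $n$, $k$, $\|M\|_{C^1}$, $\inf f$ and $\|f\|_{C^2}$.
\end{theorem}

The proof below shows that $C$ depends on $f$ only through $\|f^{1/k}\|_{C^2}$.

As for the prescribed curvature equation $\sigma_k(\kappa)=f(X,\nu)$, the difficulty comes from the dependence of $f$ on $\nu$. For that equation, see Caffarelli-Nirenberg-Spruck \cite{CNSI,CNSIV}, Guan-Ren-Wang \cite{GRW15}, Ren-Wang \cite{RW19} and Lu-Tsai \cite{LT24}, as well as the recent work of Yan \cite{Yan26} and Yang \cite{Yang26}. For $k=n$, equation \eqref{equation} is a real counterpart of the equation that Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW17} solved in order to prove the Gauduchon conjecture.

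Chu and Jiao refer to quasilinear theory for $k=1$. For $k\geq2$ they apply the maximum principle to
\begin{equation}\label{CJ function}
\log\kappa_1-\log(u-a)+\frac A2|X|^2,\qquad u=\langle X,\nu\rangle,
\end{equation}
with $a=\frac12\inf_M u$ and $A$ large. The large constant absorbs the error caused by $f$, but it leaves negative third order terms. To remove them, they first bound $\kappa_2,\ldots,\kappa_n$ at the maximum point and then use the off-diagonal second derivatives of $\sigma_k^{1/k}$. A lemma of Hou-Ma-Wu \cite{HMW10} completes their argument. The theorem was extended to quotient equations by Chen-Tu-Xiang \cite{CTX20} and to space forms by Zhou \cite{Zhou22}. The same scheme of proof is used by Dong \cite{Dong21} for $p$-convex hypersurfaces and by Ma-Wang-Zhu \cite{MWZ26} for sums of Hessian operators.

When $k<n$, Chen-Dong-Han \cite{CDH23} proved that the operator is uniformly elliptic, and B. Wang \cite{Wang24} used this to give a simpler proof of the estimate in that range. Uniform ellipticity fails for $k=n$, where the proofs known to us \cite{CJ21,CTX20,Dong21} go through the third order analysis just described.

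Our argument uses neither that analysis nor uniform ellipticity. We replace \eqref{CJ function} by
\[
\frac{\kappa_1}{u-\ve|X|^2},
\]
where $\ve>0$ only has to keep the denominator positive. At a maximum point, $h_{11}$ is touched from above by a \emph{linear} combination of $u$ and $|X|^2$, so no negative squares of derivatives appear. If $F^{ii}$ are the coefficients of the linearized equation, concavity alone then gives
\[
\sum_iF^{ii}(1+\kappa_i^2)\leq C\kappa_1 .
\]
No large constant is available on the left. The point is that none is needed: unless $n=k=2$, the left side is at least $c\kappa_1^2$ (Lemma \ref{growth}), and the theorem follows. If $n=k=2$, then \eqref{equation} reads $\kappa_1\kappa_2=f$, and a few more lines with a different denominator suffice.

The ingredients have the following origins. The differentiation formulas are standard, and dividing a curvature by a shifted support function is a device of Tso \cite{Tso85}. The two cases in the proof of Lemma \ref{growth} are those of \cite[Lemma 3.2]{CJ21}. A lower bound of order $\kappa_1^{k-1}$ already occurs there, but it is used only as a linear bound. For $n=k=2$ we use the classical cancellation of Pogorelov \cite{Pogorelov78}. What we add is the choice of denominator, together with the observation that quadratic growth makes the remaining steps of \cite{CJ21} unnecessary.

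\section{Preliminaries}

Being star-shaped, $M$ is a radial graph $\{\rho(x)x : x\in\mathbb{S}^n\}$ with $\rho>0$, and its support function is $u=\langle X,\nu\rangle=\rho^2/\sqrt{\rho^2+|\nabla\rho|^2}$. As in \cite{CJ21}, dependence on $\|M\|_{C^1}$ means dependence on $\inf\rho$ and $\|\rho\|_{C^1}$. These determine constants $r$ and $R$ with
\begin{equation}\label{C1}
0<r\leq u\leq|X|\leq R .
\end{equation}
Put $\psi=f^{1/k}$. The letters $c$ and $C$ stand for positive constants that depend only on $n$, $k$, $r$, $R$ and $\|\psi\|_{C^2}$. Since $(n-1)H=\sigma_1(\lambda)>0$, we have $\kappa_1>0$ and $\kappa_n>-(n-1)\kappa_1$. Hence only $\kappa_1$ has to be bounded.

Let $e_1,\ldots,e_n$ be an orthonormal basis at a point of $M$ in which $h_{ij}=\kappa_i\delta_{ij}$, and denote covariant derivatives by additional subscripts. Then $X_{ij}=-h_{ij}\nu$, $\nu_i=\kappa_ie_i$, and $h_{ijl}$ is totally symmetric by the Codazzi equation. It follows that, for each $i$,
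\begin{equation}\label{derivatives}
\begin{aligned}
u_i&=\kappa_i\langle X,e_i\rangle, &\qquad u_{ii}&=\sum_lh_{iil}\langle X,e_l\rangle+\kappa_i-u\kappa_i^2,\\
(|X|^2)_i&=2\langle X,e_i\rangle, &\qquad (|X|^2)_{ii}&=2-2u\kappa_i .
\end{aligned}
\end{equation}
The Gauss equation and the Ricci identity give
\begin{equation}\label{commutation}
h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2 .
\end{equation}

We use only the following classical properties of $G=\sigma_k^{1/k}$ (see \cite{CNSIII}). On the convex cone of symmetric matrices with eigenvalues in $\Gamma_k$, the function $G$ is concave and homogeneous of degree one. At a diagonal matrix $\eta$ with entries $\lambda_1\leq\cdots\leq\lambda_n$, its derivative is diagonal, with
\begin{equation}\label{G}
G^{ii}=\tfrac1k\,G^{1-k}\sigma_{k-1}(\lambda|i),\qquad G^{11}\geq\cdots\geq G^{nn}>0 .
\end{equation}
Here $(\lambda|i)$ is $\lambda$ with its $i$-th entry deleted, and $\sigma_0=1$. Concavity and homogeneity yield
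\begin{equation}\label{G11}
1\leq G(I)\leq G(\eta)+\sum_iG^{ii}(1-\lambda_i)=\sum_iG^{ii}\leq nG^{11}.
\end{equation}

The function $F(h)=G((\operatorname{tr}h)I-h)$ is also concave and homogeneous of degree one, and \eqref{equation} takes the form
\begin{equation}\label{F equation}
F(h)=\psi(X,\nu).
\end{equation}
We write $F^{ij}$ and $F^{ij,pq}$ for the first and second derivatives of $F$. In the basis above, $(F^{ij})$ is diagonal and
\begin{equation}\label{F}
F^{ii}=\sum_{j\neq i}G^{jj}>0,\qquad \sum_iF^{ii}\kappa_i=\psi .
\end{equation}

\section{Curvature estimate}

We now prove Theorem \ref{main}. As usual we compute with $M$ of class $C^4$; Remark \ref{regularity} explains why this is no restriction. Set $b_l=(d_\nu\psi)(e_l)$ and define the elliptic operator
\[
Lw=\sum_{i,j}F^{ij}w_{ij}-\sum_lb_lw_l .
\]
One differentiation of \eqref{F equation} gives $\sum_iF^{ii}h_{iil}=(d_X\psi)(e_l)+\kappa_lb_l$. Together with \eqref{derivatives} and \eqref{F}, this shows that
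\begin{align}
Lu&=-u\sum_iF^{ii}\kappa_i^2+\psi+(d_X\psi)(X-u\nu)\leq-u\sum_iF^{ii}\kappa_i^2+C,\label{Lu}\\
L|X|^2&=2\sum_iF^{ii}-2u\psi-2\sum_lb_l\langle X,e_l\rangle\geq2\sum_iF^{ii}-C.\label{LX}
\end{align}

Let $\phi$ be a positive $C^2$ function on $M$, to be chosen below, and let $X_0$ be a point at which $\kappa_1/\phi$ is largest. Then
\begin{equation}\label{reduction}
\max_M\kappa_1\leq\frac{\max_M\phi}{\min_M\phi}\,\kappa_1(X_0).
\end{equation}
Our task is therefore to bound $\kappa_1(X_0)$, and we may suppose that $\kappa_1(X_0)\geq1$. The first lemma records what the maximum principle gives.

\begin{lemma}\label{maximum}
At $X_0$ we have $h_{11i}=\kappa_1\phi_i/\phi$ and
\begin{equation}\label{basic}
\frac{T}{\kappa_1}-\frac{L\phi}{\phi}-\sum_iF^{ii}\kappa_i^2\leq C\kappa_1,
\end{equation}
where $T=-\sum F^{ij,pq}h_{ij1}h_{pq1}\geq0$ and $C$ does not depend on $\phi$.
\end{lemma}

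\begin{proof}
Extend $e_1$ to a local unit vector field $\xi$ with $\nabla\xi=0$ at $X_0$. Since $e_1$ is an eigenvector of $h$ and $|\xi|=1$, the first and second derivatives of $h(\xi,\xi)$ at $X_0$ are $h_{11i}$ and $h_{11ij}$. Let $m=\kappa_1(X_0)/\phi(X_0)$. The function $v=h(\xi,\xi)-m\phi$ is nonpositive and vanishes at $X_0$. Thus $\nabla v=0$ there, which is the first assertion, and $Lv\leq0$, that is,
\begin{equation}\label{upper}
\sum_iF^{ii}h_{11ii}-\sum_lb_lh_{11l}\leq\kappa_1\frac{L\phi}{\phi}.
\end{equation}
Next we differentiate \eqref{F equation} twice in the direction $e_1$. As $\kappa_1\geq1$,
\[
\begin{split}
\sum_iF^{ii}h_{ii11}-T-\sum_lb_lh_{11l}
={}&(d_X^2\psi)(e_1,e_1)+2\kappa_1(d_Xd_\nu\psi)(e_1,e_1)\\
&+\kappa_1^2(d_\nu^2\psi)(e_1,e_1)-\kappa_1(d_X\psi)(\nu)\\
\geq{}&-C\kappa_1^2 .
\end{split}
\]
By \eqref{commutation} and \eqref{F}, the left side of \eqref{upper} is therefore at least
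\[
T-C\kappa_1^2+\psi\kappa_1^2-\kappa_1\sum_iF^{ii}\kappa_i^2 .
\]
Dividing by $\kappa_1$ gives \eqref{basic}. Finally, $T\geq0$ because $F$ is concave.
\end{proof}

The second lemma is purely algebraic.

\begin{lemma}\label{growth}
If $(n,k)\neq(2,2)$, then at every point where $\kappa_1\geq1$,
\[
\sum_iF^{ii}(1+\kappa_i^2)\geq c\kappa_1^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{F} and \eqref{G11}, we have $F^{11}\geq G^{22}$, and $F^{ii}\geq G^{11}\geq1/n$ for $i\geq2$. Hence
\[
\sum_iF^{ii}(1+\kappa_i^2)\geq\frac1n\sum_{i\geq2}\kappa_i^2+G^{11}+G^{22}\kappa_1^2 .
\]
We check that one of the three terms on the right is at least $c\kappa_1^2$. If $\sum_{i\geq2}|\kappa_i|\geq\kappa_1/3$, this is true of the first. Otherwise
\[
\lambda_1\geq-\tfrac13\kappa_1\qquad\text{and}\qquad\lambda_j\geq\tfrac23\kappa_1\quad\text{for $j\geq2$},
\]
and we apply \eqref{G}, noting that $G=\psi\leq C$.
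\begin{itemize}
\item If $k\geq3$, then $G^{11}\geq c\,\sigma_{k-1}(\lambda|1)\geq c\kappa_1^{k-1}\geq c\kappa_1^2$.
\item If $k=2$ and $n\geq3$, then $G^{22}\geq c\,\sigma_1(\lambda|2)\geq c(\lambda_1+\lambda_3)\geq c$.
\item If $k=1$, then $G^{22}=1$.\qedhere
\end{itemize}
\end{proof}

It remains to choose $\phi$.

\begin{proof}[Proof of Theorem \ref{main}]
All computations take place at $X_0$.

\medskip
\noindent
{\bf Case 1.} \ $(n,k)\neq(2,2)$.
\medskip

Take $\phi=u-\ve|X|^2$ with $\ve=r/(2R^2)$, so that $r/2\leq\phi\leq R$ on $M$ by \eqref{C1}. We drop $T$ from \eqref{basic}, multiply by $\phi$, and use \eqref{Lu}, \eqref{LX} and Lemma \ref{growth}:
\[
\begin{split}
C\kappa_1&\geq-L\phi-\phi\sum_iF^{ii}\kappa_i^2\\
&\geq\ve|X|^2\sum_iF^{ii}\kappa_i^2+2\ve\sum_iF^{ii}-C\ \geq\ c\kappa_1^2-C .
\end{split}
\]
Thus $\kappa_1(X_0)\leq C$, and \eqref{reduction} gives the estimate.

\medskip
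\noindent
{\bf Case 2.} \ $n=k=2$.
\medskip

Now $F=\sqrt{\det h}$ and $0<\kappa_2\leq\psi=\sqrt{\kappa_1\kappa_2}$. Hence
\[
F^{11}=\frac{\kappa_2}{2\psi}\leq\frac12,\qquad F^{22}=\frac{\kappa_1}{2\psi},\qquad
\sum_iF^{ii}\kappa_i^2=\frac{\psi H}{2}\leq C\kappa_1,
\]
and
\[
T=\frac{h_{112}^2}{\psi}+\frac{(\kappa_2h_{111}-\kappa_1h_{221})^2}{4\psi^3}.
\]
Take $\phi=e^{-A|X|^2/2}$ with $A\geq1$. Lemma \ref{maximum} gives $h_{112}=-A\kappa_1\langle X,e_2\rangle$, so $T/\kappa_1\geq2A^2F^{22}\langle X,e_2\rangle^2$. By \eqref{LX},
\[
\begin{split}
-\frac{L\phi}{\phi}&=\frac A2L|X|^2-A^2\sum_iF^{ii}\langle X,e_i\rangle^2\\
&\geq AF^{22}-A^2F^{22}\langle X,e_2\rangle^2-CA^2 .
\end{split}
\]
Inserting these bounds in \eqref{basic}, we find
\[
\frac{A\kappa_1}{2\psi}\leq C_0(\kappa_1+A^2),
\]
with $C_0$ independent of $A$. For $A=1+2(C_0+1)\sup\psi$ this gives $\kappa_1(X_0)\leq C_0A^2$, and \eqref{reduction} completes the proof.
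\end{proof}

\begin{remark}
The exception in Lemma \ref{growth} cannot be removed. For $n=k=2$ and $\kappa=(t,1/t)$, we have $\psi=1$ and $\sum_iF^{ii}(1+\kappa_i^2)=t+1/t$.
\end{remark}

\begin{remark}\label{regularity}
Like the proof in \cite{CJ21}, ours differentiates the equation twice. This is legitimate for a solution that is only assumed to be $C^2$. Indeed, a $C^2$ solution of an elliptic equation $\mathcal{F}(x,w,Dw,D^2w)=0$ with $\mathcal{F}\in C^2$ lies in $W^{4,p}_{\mathrm{loc}}$ for every $p<\infty$ \cite[Lemma 17.16]{GT01}. So $M$ is of class $W^{4,p}$, and in particular $C^3$. With $\xi$ of class $C^2$ and either choice of $\phi$, the function $v$ in Lemma \ref{maximum} lies in $W^{2,p}$. The differentiated equation and the commutation formula hold almost everywhere, and they express $Lv$ through derivatives of $X$ of order at most three. Hence $Lv$ has a continuous representative, whose value at $X_0$ is the one computed above. Bony's maximum principle \cite{Bony67} states that $\operatorname*{ess\,lim\,inf}_{X\to X_0}Lv\leq0$ if $v\in W^{2,p}$, $p>n$, has a local maximum at $X_0$. Thus $Lv(X_0)\leq0$, and the rest of the proof is unchanged.
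\end{remark}

\end{document}
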